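\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title{Topological symmetries of four-manifolds\\ and equivariant cohomology in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed topological $4$-manifold with $H_1(M;\Z)=0$ and $b_2(M)\geq 3$. We give a short proof of Ye's theorem that every compact Lie group of homologically trivial homeomorphisms of $M$ embeds in $S^1\times S^1$. The point is that a non-abelian finite group would force the inequality $b_2(M)\leq \chi(M)/2$. The method also yields Ye's application to automorphism groups of free groups, apart from one case, in which that statement has a counterexample.
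\end{abstract}

\section{Introduction}

Write $F_n$ for the free group on $n$ generators and $\SAut(F_n)$ for the preimage of $\SL_n(\Z)$ in $\mathrm{Aut}(F_n)$. By analogy with the Zimmer program, these groups are expected to have few actions on manifolds of small dimension. Bridson and Vogtmann \cite{bv} confirmed this for spheres, and Ye \cite{ye} took up the case of $4$-manifolds. Throughout, closed manifolds are connected, actions are by homeomorphisms, and an action is \emph{homologically trivial} if it induces the identity on integral homology.

\begin{theorem}\label{aut}
Let $M$ be a closed $4$-manifold with $H_1(M;\Z)=0$ and $b_2(M)\geq 1$, and let $n\geq 4$. If $n=4$, assume that the intersection form of $M$ is not the hyperbolic plane. Then every homologically trivial action of $\SAut(F_n)$, or of $\SL_n(\Z)$, on $M$ is trivial.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{ye} omits the assumption on the form, but it cannot be dropped. The group $\SL_4(\mathbb{R})$ acts on the Grassmannian of oriented $2$-planes in $\mathbb{R}^4$, which is $S^2\times S^2$. The kernel is $\{\pm I\}$, and the action is homologically trivial because $\SL_4(\mathbb{R})$ is connected. Hence $\SL_4(\Z)$ and $\SAut(F_4)$ act non-trivially and homologically trivially on $S^2\times S^2$. This action is familiar in the Zimmer program; see \cite[\S 21.1]{rw}.
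\end{remark}

Behind Theorem \ref{aut} lies a restriction on compact groups of symmetries. It is the main theorem of \cite{ye}, and our purpose is to give it a simpler proof.

\begin{theorem}[Ye]\label{main}
Let $M$ be a closed topological $4$-manifold with $H_1(M;\Z)=0$ and $b_2(M)\geq 3$. A compact Lie group, finite or not, that acts effectively and homologically trivially on $M$ is isomorphic to a subgroup of $S^1\times S^1$.
\end{theorem}

\begin{remark}
Both bounds are optimal, since $\mathrm{SO}(3)$ acts on $S^2\times S^2$, and $S^1\times S^1$ acts on smooth projective toric surfaces with any positive $b_2$.
\end{remark}

Hambleton and Lee \cite{hl} treated smooth actions on connected sums of copies of $\mathbb{C}P^2$. Edmonds \cite{ed2} treated locally linear pseudofree actions and conjectured the locally linear case for finite groups, which McCooey \cite{mc,mc2} proved. Ye removed local linearity. The proofs of McCooey and Ye go through the list of minimal non-abelian finite groups. For each family of rank one they describe the singular set and compare its equivariant cohomology with that of $M$ in high degrees. In rank two they show that the singular set is a single loop of spheres generating $H_2(M)$.

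We use only the solvability of a minimal non-abelian group $G$. It provides a minimal normal subgroup $A\leq [G,G]$, which is an elementary abelian $p$-group. Let $W$ be the image of
\[
H^2_G(M;\Z)\longrightarrow H^2_A(M^A;\Fp).
\]
Localization gives $\dim W\geq b_2(M)$, while counting $G$-orbits gives $\dim W\leq\chi(M)/2$. Thus $b_2(M)\leq 2$. We need no list of groups, no group cohomology calculation beyond $H^2(BG;\Z)=\Hom(G,S^1)$, and no information about the singular set of $G$ or the homology classes of fixed spheres.

The preparatory lemmas are essentially known, and we prove them in the form we need. Lemma \ref{lift} is a variant of an argument of Edmonds \cite[Prop.~6.1]{ed2} and McCooey \cite[Lemma 2.1]{mc2}. Lemma \ref{fix} combines Edmonds's description of fixed sets \cite{ed1} with localization and Borel's formula, as in \cite{ed2,mc2,ye}. The abelianization of $G$ already plays a role in \cite[\S 5]{ed2}. Our weights are the cohomological form of the weights of equivariant line bundles, used on $4$-manifolds in \cite{ah,ms} for instance, and recording them on a graph of fixed points and spheres is in the spirit of \cite{gkm}. The new step is the estimate of $\dim W$ in Lemmas \ref{lower}--\ref{two}.

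Section 2 states the classical results that we quote and proves the lifting lemma. Theorem \ref{main} is proved in Section 3 and Theorem \ref{aut} in Section 4.

\section{Preliminary}

From now on $M$ is a closed topological $4$-manifold with $H_1(M;\Z)=0$ and $b=b_2(M)\geq 1$. Thus $M$ is orientable, its integral cohomology is free and lies in even degrees, and $\chi(M)=b+2$. The intersection form $u\cdot v$ on $H^2(M;\Z)$ is unimodular. We use \v{C}ech cohomology.

For a finite group $G$ and a $G$-space $X$, put $X_G=(X\times EG)/G$ and $H_G^*(X)=H^*(X_G)$. Recall that $H^2(BG;\Z)=\Hom(G,S^1)$, naturally in $G$. Suppose that $G$ acts on $M$ and that $X\subset M$ is invariant under $H\leq G$. Take $EH=EG$. Then translation by $g\in G$ gives a homeomorphism
\begin{equation}\label{conj}
X_H\longrightarrow (gX)_{gHg^{-1}}
\end{equation}
commuting with the maps to $M_G$. So a class in $H^*_G(M)$ vanishes on one of these spaces exactly when it vanishes on the other.

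We quote two classical results. The first collects facts from Smith theory; see \cite[Ch.~V]{bo} and \cite[V.16.32, V.20]{br} for (i), \cite[XIII.4.3]{bo} for (ii), and \cite[II.19]{br} for (iii).

\begin{lemma}\label{smith}
Let $A$ be an elementary abelian $p$-group acting on $M$.
\begin{enumerate}
\item[(i)] Each component $F$ of $M^A$ is an orientable cohomology manifold over $\Fp$ of some dimension $r\leq 4$. In particular $H^r(F;\Fp)\cong\Fp$. If $r\leq 2$, then $F$ is a topological manifold.
\item[(ii)] (Borel's formula.) Fix $x\in M^A$, and for $H\leq A$ let $n(H)$ be the dimension of the component of $M^H$ through $x$. Then
\[
4-n(A)=\sum_{[A:H]=p}\bigl(n(H)-n(A)\bigr).
\]
\item[(iii)] The fixed set of an action of $\Z/p$ on a sphere is empty or has the mod $p$ cohomology of a sphere.
\end{enumerate}
\end{lemma}

The second is the localization theorem \cite[\S 4]{qu}. For a non-trivial elementary abelian $p$-group $A$, let $e\in H^*(BA;\Fp)$ be the product of the reductions of all non-zero elements of $H^2(BA;\Z)$. It is not a zero divisor. Put $\Lambda=H^*(BA;\Fp)[e^{-1}]$.

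\begin{lemma}\label{loc}
For any action of $A$ on $M$, restriction induces an isomorphism of $\Lambda$-algebras
$H^*_A(M;\Fp)[e^{-1}]\cong \Lambda\otimes H^*(M^A;\Fp)$.
\end{lemma}

For a finite group $G$ acting on $M$ we shall use the following condition, which passes to subgroups:
\begin{equation}
H^2_G(M;\Z)\longrightarrow H^2(M;\Fp)\quad\text{is surjective.}\tag{$*_p$}
\end{equation}

\begin{lemma}\label{lift}
If $b\geq 3$, every homologically trivial action of a finite group $G$ on $M$ satisfies $(*_p)$ for all primes $p$.
\end{lemma}

\begin{proof}
In the integral spectral sequence of $M_G\to BG$ we have $E_3=E_2=H^*(BG)\otimes H^*(M)$. The image of $H^2_G(M)\to H^2(M)$ is the kernel of $\delta=d_3\colon H^2(M)\to H^3(BG)$. For $u,v,w\in H^2(M)$ the product $uvw$ is zero, so the Leibniz rule gives
\begin{equation}\label{leib}
(v\cdot w)\,\delta(u)+(u\cdot w)\,\delta(v)+(u\cdot v)\,\delta(w)=0 .
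\end{equation}
Let $w$ belong to a basis of $H^2(M)$. The other basis vectors span a lattice of rank at least $2$, which therefore contains a primitive vector $u$ with $u\cdot w=0$. The pair $u,w$ extends to a basis, so by unimodularity there is $v$ with $u\cdot v=1$ and $v\cdot w=0$. Now \eqref{leib} reads $\delta(w)=0$. Hence $\delta=0$.
\end{proof}

\section{Finite group actions on 4-manifolds}

In this section all actions on $M$ are effective and homologically trivial.

\subsection{Fixed point sets}

\begin{lemma}\label{fix}
Let $A=(\Z/p)^k$, $k\geq 1$, act on $M$ and satisfy $(*_p)$.
\begin{enumerate}
\item[(i)] The restriction $H^*_A(M;\Fp)\to H^*_A(M^A;\Fp)$ is injective.
\item[(ii)] $M^A$ is a finite disjoint union of points and $2$-spheres, and $\chi(M^A)=b+2$.
\item[(iii)] We have $k\leq 2$. If $k=2$, then $M^A$ is finite, and each of its points lies on a sphere of $M^C$ for exactly two subgroups $C<A$ of order $p$.
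\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi_1,\dots,\xi_b\in H^2_A(M;\Z)$ mapping to a basis of $H^2(M;\Fp)$. By Poincar\'e duality some product $\xi_i\xi_j$ maps to a generator of $H^4(M;\Fp)$. By the Leray--Hirsch theorem, $H_A^*(M;\Fp)$ is free over $H^*(BA;\Fp)$ on the reductions of
\[
1,\ \xi_1,\ \dots,\ \xi_b,\ \xi_i\xi_j .
\]
It therefore injects into its localization, and Lemma \ref{loc} gives (i).

The same lemma shows that these classes restrict to a $\Lambda$-basis of $\Lambda\otimes H^*(M^A;\Fp)$. So $\dim H^*(M^A;\Fp)=b+2$. For each of the finitely many components $F$ of $M^A$ we have $F_A=BA\times F$ and
\begin{equation}\label{kun}
H^2_A(F;\Z)=H^2(BA;\Z)\oplus H^2(F;\Z).
\end{equation}
Indeed, the remaining K\"unneth term $\Hom(A,H^1(F;\Z))$ vanishes because $H^1(F;\Z)$ is torsion-free. Our basis thus lies in the subalgebra $\Lambda\otimes H^{\mathrm{even}}(M^A;\Fp)$, which forces $H^{\mathrm{odd}}(M^A;\Fp)=0$. By Lemma \ref{smith}(i), $F$ has even dimension. The dimension is not $4$, since $F$ is a proper closed subset of $M$ and so has $H^4(F;\Fp)=0$. Hence $F$ is a point or a closed surface with mod $p$ Betti numbers $1,0,1$, that is, a sphere. This proves (ii).

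Let $k\geq 2$ and $x\in M^A$. By (ii), applied to subgroups, $n(H)\in\{0,2\}$ whenever $1\neq H\leq A$. If $n(A)=2$, Borel's formula reads $2=0$. So $n(A)=0$, and the formula says that exactly two subgroups $H$ of index $p$ have $n(H)=2$. The argument just given for $A$ shows that such an $H$ cannot have rank at least $2$. Hence $k=2$, and (iii) follows.
\end{proof}

\subsection{Normal subgroups of rank one and two}

In this subsection $G$ is a finite group that acts on $M$ and satisfies $(*_p)$, and $A$ is a non-trivial normal elementary abelian $p$-subgroup. Define the $\Fp$-vector space
\[
W=\mathrm{Im}\bigl(H^2_G(M;\Z)\longrightarrow H^2_A(M^A;\Fp)\bigr).
\]

\begin{lemma}\label{lower}
$\dim W\geq b$.
\end{lemma}

\begin{proof}
A class that maps to zero in $W$ vanishes in $H^2_A(M;\Fp)$ by Lemma \ref{fix}(i), and hence in $H^2(M;\Fp)$. So the surjection in $(*_p)$ factors through $W$.
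\end{proof}

\begin{lemma}\label{one}
If $A\cong\Z/p$ and $A\leq[G,G]$, then $\dim W\leq (b+2)/2$.
\end{lemma}

\begin{proof}
For a component $F$ of $M^A$, let $W_F$ be the image of $W$ in $H^2_A(F;\Fp)$. By \eqref{conj}, $W$ embeds in $\bigoplus W_F$, where $F$ runs over representatives of the $G$-orbits of components. As $\chi(M^A)=b+2$, it suffices to show that $\dim W_F\leq\chi(GF)/2$, where $GF=\bigcup_{g\in G}gF$.

Suppose that $F$ is not $G$-invariant. By \eqref{kun}, $H^2_A(F;\Z)$ has one generator if $F$ is a point and two if $F$ is a sphere. So $\dim W_F\leq\chi(F)\leq\chi(GF)/2$.

Suppose that $F$ is $G$-invariant. Since $F$ is connected and $H^1(F;\Z)=0$, the sequence
\[
H^2(BG;\Z)\longrightarrow H^2_G(F;\Z)\longrightarrow H^2(F;\Z)
\]
is exact. Every character of $G$ is trivial on $A\leq [G,G]$, so the map $H^2_G(F;\Z)\to H^2_A(F;\Fp)$ kills the image of $H^2(BG;\Z)$. Therefore $W_F$ is a subquotient of $H^2(F;\Z)$. It is zero if $F$ is a point and cyclic if $F$ is a sphere, so $\dim W_F\leq\chi(F)/2$.
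\end{proof}

Now let $A\cong(\Z/p)^2$. An \emph{edge} is a pair $(C,S)$, where $C<A$ has order $p$ and $S$ is a sphere of $M^C$ that meets $M^A$. The group $G$ permutes the edges by $g(C,S)=(gCg^{-1},gS)$. Restriction to $\{x\}_C=BC$ for a point $x\in S$ defines the \emph{weight}
\[
w_{C,S}\colon H^2_G(M;\Z)\longrightarrow \Hom(C,S^1)\cong\Z/p .
\]
It is independent of $x$ because $S$ is path connected. By \eqref{conj}, the weights of $(C,S)$ and $g(C,S)$ correspond under conjugation by $g$.

\begin{lemma}\label{two}
There are $b+2$ edges, and $\dim W$ is at most the number of $G$-orbits of edges with non-zero weight. In particular, if no subgroup of order $p$ in $A$ is normal in $G$, then $\dim W\leq (b+2)/2$.
\end{lemma}

\begin{proof}
If $(C,S)$ is an edge, then $A$ preserves $S$, since it permutes the components of $M^C$ and fixes a point of $S$. The fixed set $S\cap M^A$ of $A/C$ on $S$ is finite and non-empty, so it has two points by Lemma \ref{smith}(iii). Conversely, each of the $b+2$ points of $M^A$ lies on two edges by Lemma \ref{fix}(iii). So there are $b+2$ edges.

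Choose one edge from each of the $m$ orbits with non-zero weight. Suppose that these $m$ weights vanish on $\xi\in H^2_G(M;\Z)$. Then all weights vanish on $\xi$. The restriction of $\xi$ to a point of $M^A$ is now a character of $A$ that is trivial on two distinct subgroups of order $p$, so it is trivial. Hence $\xi$ maps to zero in $W$. Thus $W$ is a subquotient of $(\Z/p)^m$.

Under the last hypothesis no edge is fixed by $G$, so $m\leq(b+2)/2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lift}, all finite subgroups of the acting group satisfy $(*_p)$ for every $p$. Suppose that one of them is non-abelian, and choose such a subgroup $D$ of least order. A finite group whose proper subgroups are all abelian is solvable (Miller and Moreno \cite{mm}). So $[D,D]$ is a proper subgroup, and hence is abelian. Let $A$ be a minimal non-trivial normal subgroup of $D$ contained in $[D,D]$. It is elementary abelian, of rank $1$ or $2$ by Lemma \ref{fix}(iii). Lemma \ref{lower}, with Lemma \ref{one} or Lemma \ref{two}, gives
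\[
b\leq\dim W\leq\frac{b+2}{2}.
\]
This contradicts $b\geq 3$. So every finite subgroup is abelian.

The passage to a compact Lie group $G$ is standard (compare \cite{mc}). Let $T$ be a maximal torus, $N$ its normalizer in $G$, and $m=|N/T|$. Write $T[j]$ for the $j$-torsion of $T$. The extension class of $N$ in $H^2(N/T;T)$ is killed by $m$, so it comes from $H^2(N/T;T[m])$. Hence $N=TK$ for a finite subgroup $K$. The subgroups $T[j!]K$ are finite, hence abelian, and their increasing union is dense in $N$. So $N$ is abelian. The identity component of $G$ then has trivial Weyl group and equals $T$. Thus $G=N$ is abelian.

The character group $\widehat G$ is finitely generated. For each prime $p$, the quotient $\widehat G/p\widehat G$ is dual to the $p$-torsion subgroup $\{g:g^p=1\}$ of $G$, which has rank at most $2$ by Lemma \ref{fix}(iii). So $\widehat G$ is generated by two characters, and these embed $G$ in $S^1\times S^1$.
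\end{proof}

\section{Actions of automorphism groups of free groups}

Choose a basis of $F_n$. Let $e_i$ be the automorphism inverting the $i$-th basis element and fixing the others, and put $\Delta=e_1\cdots e_n$. Let $SW_n$ be the group of signed permutations of the basis that lie in $\SAut(F_n)$. The products of an even number of the $e_i$ form a subgroup $SN\cong(\Z/2)^{n-1}$. We quote \cite[Prop.~3.1]{bv}.

\begin{lemma}\label{bv}
Let $f$ be a non-trivial homomorphism defined on $\SAut(F_n)$, $n\geq 3$, and let $K=SW_n\cap\ker f$. Then $K=1$; or $n$ is even and $K=\langle\Delta\rangle$; or $K=SN$ and $\mathrm{Im}\,f\cong\SL_n(\Z/2)$.
\end{lemma}

\begin{lemma}\label{sub}
The image of such an $f$ contains $(\Z/2)^3$ if $n\geq 4$, and the alternating group $\Alt_6$ if $n\geq 5$.
\end{lemma}

\begin{proof}
The groups $SN$ and $\SL_n(\Z/2)$ both contain $(\Z/2)^{n-1}$, so the first claim needs checking only when $K=\langle\Delta\rangle$. In that case we use $SN/\langle\Delta\rangle$ if $n\geq 6$. If $n=4$, the elements $e_1e_2$, $e_1e_3$ and $(12)(34)$ generate $(\Z/2)^3$ modulo $\Delta$.

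Consider the graph with two vertices joined by $n+1$ edges. Permuting the edges embeds the symmetric group of degree $n+1$ in $\mathrm{Aut}(F_n)$, and the stabilizer of an edge acts by permuting a basis. For $n\geq5$ the subgroup $\Alt_{n+1}$ is non-abelian simple, so it lies in $\SAut(F_n)$. Since $K\leq SN$, the map $f$ is non-trivial on $\Alt_n\leq SW_n$. It is therefore injective on $\Alt_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
As $\SL_n(\Z)$ is a quotient of $\SAut(F_n)$, it suffices to treat the latter. Suppose that it acts non-trivially. Then the finite groups of Lemma \ref{sub} act effectively and homologically trivially on $M$.

Assume first that the form is not the hyperbolic plane. If $b\geq 3$, then $(*_2)$ holds by Lemma \ref{lift}. If $b\leq 2$, the classification of unimodular forms gives a basis of vectors $u$ with $u\cdot u=\pm1$. Taking $u=v=w$ in \eqref{leib} gives $3\delta=0$, so $(*_2)$ holds again. The action of $(\Z/2)^3$ now contradicts Lemma \ref{fix}(iii).

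Assume next that the form is the hyperbolic plane, so that $b=2$ and $n\geq 5$. Choose a basis $u,v$ with $u\cdot u=v\cdot v=0$ and $u\cdot v=1$. Taking $w=u$ and $w=v$ in \eqref{leib} gives $2\delta=0$, so $(*_3)$ holds. Consider
\[
G=A\rtimes\langle t\rangle\leq\Alt_6,\qquad A=\langle(123),(456)\rangle,\qquad t=(1425)(36).
\]
The element $t$ has order $4$, and $t^2$ inverts $A$. If $t^2$ fixes an edge, the weight of that edge equals its own negative, and so is zero. Every other edge has an orbit of at least four elements. There are only four edges, so Lemma \ref{two} gives $\dim W\leq 1$. This contradicts Lemma \ref{lower}.
\end{proof}

\end{document}
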